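\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Obstructions for three-coloring and list three-coloring\\ $H$-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chudnovsky, Goedgebeur, Schaudt and Zhong determined the graphs $H$ for which the number of $H$-free 4-vertex-critical graphs is finite, and they did the same for minimal obstructions to list 3-coloring. Their proof combines a long structural analysis with a computer search. We prove both theorems in a few pages and without a computer, by comparing the colorings of the vertex-deleted subgraphs of an obstruction.

\medskip
\noindent\textbf{Keywords:} critical graph, list coloring, forbidden induced subgraph.
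\end{abstract}

\section{Introduction}

In this paper a \emph{coloring} is a proper vertex coloring with colors from $\{1,2,3\}$. A graph is \emph{4-vertex-critical} if it has no coloring, while all of its proper induced subgraphs have one. A \emph{list system} $L$ for a graph $G$ gives each vertex $v$ a set $L(v)\subseteq\{1,2,3\}$, and an \emph{$L$-coloring} is a coloring in which every vertex takes a color from its list. The pair $(G,L)$ is a \emph{list-obstruction} if $G$ has no $L$-coloring. It is \emph{minimal} if, moreover, every proper induced subgraph of $G$ has one. Thus the 4-vertex-critical graphs are the minimal list-obstructions in which all lists equal $\{1,2,3\}$.

A graph \emph{contains} $H$ if one of its induced subgraphs is isomorphic to $H$, and is \emph{$H$-free} otherwise. We write $P_t$ for the $t$-vertex path, $+$ for disjoint union, and $kH$ for $k$ disjoint copies of $H$. Answering a question of Golovach \emph{et al.}~\cite{GJPS}, Chudnovsky, Goedgebeur, Schaudt and Zhong proved the following dichotomy, together with its list version.

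\begin{theorem}[Chudnovsky \emph{et al.}~\cite{CGSZ}]\label{thm:col}
For a graph $H$, the number of $H$-free 4-vertex-critical graphs is finite if and only if $H$ is contained in $P_6$, in $2P_3$, or in $P_4+kP_1$ for some $k\in\mathbb N$.
\end{theorem}

\begin{theorem}[Chudnovsky \emph{et al.}~\cite{CGSZ}]\label{thm:list}
For a graph $H$, the number of $H$-free minimal list-obstructions is finite if and only if $H$ is contained in $P_6$, or in $P_4+kP_1$ for some $k\in\mathbb N$.
\end{theorem}

\subsection{Our contribution}

We give a short proof of both theorems. Three results are used without proof: Ramsey's theorem, a theorem on dominating sets of $P_6$-free graphs, and Erd\H{o}s's theorem on girth and chromatic number. No lemma of~\cite{CGSZ} is assumed.

The original proof repeatedly precolors vertices, updates lists and passes to new obstructions. We keep one minimal obstruction $(G,L)$, choose an $L$-coloring of $G\setminus v$ for every vertex $v$, and compare these colorings. This shortens the argument in three places.

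\begin{itemize}
\item If no vertex receives all three colors from a large set of these colorings, then two of them differ along a long path, and this path carries a regular pattern that we call a \emph{ladder}. The forbidden subgraphs can be read off from a ladder. For $P_6$ it suffices to look at three explicit paths, and this replaces the computer search.
\item Consequently, in a $P_6$-free obstruction some vertex receives \emph{each} color from a constant fraction of the colorings. We may therefore choose its color, instead of having to treat all three possibilities. Four such choices produce a colored tree on nine vertices that controls the rest of the graph. This replaces the longest part of~\cite{CGSZ}, the analysis of $P_6$-free obstructions with and without an induced five-cycle.
\item A $2P_3$-free 4-vertex-critical graph has a dominating set of at most 13 vertices, so no sequence of precolorings is needed in that case either.
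\end{itemize}

Our constants come from Ramsey's theorem and are very large. We do not recover the explicit bound of 100 vertices that~\cite{CGSZ} obtains by computer for $P_6$-free minimal obstructions with lists of size at most two.

\subsection{Previous work}

Finiteness of the set of $H$-free 4-vertex-critical graphs was shown for $H=P_5$ by Bruce \emph{et al.}~\cite{BHS}, and for $H=P_6$ by Chudnovsky \emph{et al.}~\cite{CGSZ6}, who found all such graphs with the help of a computer. Kami\'nski and Pstrucha~\cite{KP} proved finiteness, for any number of colors, when both a path and a complete bipartite graph are forbidden. Recently Rz\k{a}\.zewski~\cite{Rz} settled the case $H=P_4+kP_1$ for any number of colors, by finding a deletable set of vertices in every large instance. For $2P_3$, and for $P_6$ with lists, we know of no proof other than the one in~\cite{CGSZ}.

Several of our ingredients are borrowed. Propagation paths and the restriction on their chords come from~\cite{CGSZ}. That paper also sketches a computer-free treatment of these paths, described there as tedious, which starts from a large complete bipartite subgraph and applies Ramsey's theorem. We start instead from a half graph, which we find by the argument of Galvin, Rival and Sands~\cite{GRS}. Dominating complete bipartite subgraphs were applied to 3-coloring $P_6$-free graphs by Broersma \emph{et al.}~\cite{BFGP}. The components treated in Claim~\ref{clm:recolor} also arise in~\cite{CGSZ}, where they are reduced in a different way. The idea that minimum degree three forces a small dominating set in 3-colorable $sP_3$-free graphs is due to Broersma \emph{et al.}~\cite{BGPS}; our proof for $s=2$ chooses a smallest neighborhood, as one step of~\cite{CGSZ} does. Finally, the dominating set in Section~\ref{sec:P4} and the material of Sections~\ref{sec:nec} and~\ref{sec:together} are not new, and are included to make the proof complete.

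\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:two} constructs ladders. Sections~\ref{sec:P6}, \ref{sec:2P3} and~\ref{sec:P4} prove finiteness for $P_6$, $2P_3$ and $P_4+kP_1$, respectively. The infinite families are described in Section~\ref{sec:nec}, and the two theorems are deduced in Section~\ref{sec:together}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, have no loops or parallel edges, and are counted up to isomorphism. For $X\subseteq V(G)$, the subgraph induced on $X$ is $G|X$, and $N(X)$ is the set of vertices outside $X$ with a neighbor in $X$. A \emph{component} of $X$ is the vertex set of a component of $G|X$. The set $X$ is \emph{dominating} if $X\cup N(X)=V(G)$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. Paths need not be induced, but the phrase ``$v_1$-$\cdots$-$v_t$ is a $P_t$'' means that this path is induced.

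A minimal list-obstruction is connected. To prove that a class of obstructions is finite, it suffices to bound their number of vertices. We use the following two results.

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
Given $h$, $q$ and $m$, if the $h$-element subsets of a sufficiently large set are labeled with $q$ labels, then there are $m$ elements all of whose $h$-element subsets have the same label.
\end{theorem}

\begin{theorem}[van 't Hof and Paulusma~\cite{HP}]\label{thm:dom}
Every connected $P_6$-free graph with at least two vertices has a dominating set that either induces a six-cycle, or is the union of two non-empty sets that are complete to each other.
\end{theorem}

\subsection{Families of colorings}

A \emph{family} for a list-obstruction $(G,L)$ is a set $\mathcal F=\{c_u:u\in U\}$, where $U\subseteq V(G)$ and $c_u$ is an $L$-coloring of $G\setminus u$. We call $u$ the \emph{hole} of $c_u$, so each vertex is the hole of at most one member. A minimal list-obstruction has a family with $|V(G)|$ members.

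A vertex $v$ \emph{receives} the color $a$ from $\mathcal F$ once for each member $c$ with $c(v)=a$. We say that $\mathcal F$ \emph{fixes} a set $S\subseteq V(G)$ if no member has its hole in $S$ and all members agree on $S$.

\section{Obstructions with two colors per vertex}\label{sec:two}

This section provides the tool shared by the three finiteness proofs. We need two definitions.

Let $P=v_1$-$\cdots$-$v_n$ be a path in $G$, and let $f$ and $g$ be colorings of induced subgraphs of $G$ that include $V(P)$. We call $P$ a \emph{propagation path} for $(f,g)$ if $f(v)\ne g(v)$ for all $v\in V(P)$ and, for every edge $v_iv_j$ of $G$ with $i<j$,
\[
g(v_i)=f(v_j)\quad\text{if and only if}\quad j=i+1.
\]
The \emph{type} of $v\in V(P)$ is the ordered pair $f(v)g(v)$. A \emph{chord} is an edge $v_iv_j$ with $j\ge i+2$. Suppose that $v_iv_j$ is a chord, that $v_i$ has type $ab$, and that $c$ is the third color. Then $f(v_j)\notin\{a,b\}$, so $f(v_j)=c$. Hence $g(v_j)\notin\{b,c\}$, so $v_j$ has type $ca$. Every chord therefore corresponds to a column of this table:
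\begin{equation}\label{eq:chords}
\begin{array}{l|cccccc}
\text{type of the earlier end}&12&31&23&21&32&13\\ \hline
\text{type of the later end}&31&23&12&32&13&21
\end{array}
\end{equation}

Write $v^-$ and $v^+$ for the predecessor and the successor of $v$ on $P$. A \emph{ladder of length $m\ge2$} in $P$ consists of disjoint subpaths $I_1,\dots,I_m$, together with interior vertices $x_i,y_i$ of each $I_i$. The subpaths occur along $P$ in this order, with at least one vertex between any two of them. We require the following for all symbols $\alpha,\beta\in\{x,x^+,y^-,y\}$.
\begin{enumerate}[(a)]
\item The vertices $\alpha_1,\dots,\alpha_m$ have the same type, called the type of $\alpha$.
\item Either $\alpha_i\beta_j$ is an edge for all $i<j$, in which case we write $\alpha\to\beta$, or it is an edge for no $i<j$.
\item $x\to y$.
\end{enumerate}
Every edge between two of the subpaths is a chord. By~\eqref{eq:chords} and (c), we may always name the colors so that
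\begin{equation}\label{eq:types}
\text{$x$ has type $12$,\quad $y$ has type $31$,\quad $x^+$ has type $23$ or $21$,\quad $y^-$ has type $23$ or $13$.}
\end{equation}

\begin{lemma}\label{lem:ladder}
For all $t,m\ge 2$ there is an integer $\rho(t,m)$ with the following property. Let $\mathcal F$ be a family for a $P_t$-free list-obstruction $(G,L)$. If $|\mathcal F|\ge\rho(t,m)$ and no vertex receives all three colors from $\mathcal F$, then there are $f,g\in\mathcal F$ and a propagation path for $(f,g)$ with a ladder of length $m$.
\end{lemma}

Before proving this, we record a consequence.

\begin{lemma}\label{lem:dominated}
Let $(G,L)$ be a $P_t$-free minimal list-obstruction with a dominating set $D$. If $|V(G)|\ge |D|+3^{|D|}\rho(t,m)$, then $G$ has a propagation path with a ladder of length $m$, for two colorings $f$ and $g$ that are defined and equal on $D$.
\end{lemma}

\begin{proof}
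Take a family with one member for each hole outside $D$. By the pigeonhole principle, some subfamily with at least $\rho(t,m)$ members fixes $D$. As $D$ is dominating, no vertex receives all three colors from this subfamily, and Lemma~\ref{lem:ladder} applies.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ladder}}

Let $(G,L)$ be a $P_t$-free list-obstruction, and let $\mathcal F=\{c_u:u\in U\}$ be a family from which no vertex receives all three colors. The lemma follows from the next two claims.

\begin{claim}\label{clm:long}
If $|\mathcal F|$ is large enough in terms of $n$, then there are $f,g\in\mathcal F$ and a propagation path for $(f,g)$ with at least $n$ vertices.
\end{claim}

\begin{proof}
Order $U$ arbitrarily, and label each pair $u<v$ with $(c_v(u),c_u(v))$. Theorem~\ref{thm:ramsey} gives $n+2$ vertices all of whose pairs have the same label. Let $u$ be the first of them, $v$ the last, and $W$ the set of the other $n$. Put $f=c_u$ and $g=c_v$. Then
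\begin{equation}\label{eq:between}
c_w(u)=g(u)\quad\text{and}\quad c_w(v)=f(v)\qquad\text{for all }w\in W.
\end{equation}

Define a digraph on $V(G)$ with an arc from $p$ to $q$ whenever $pq\in E(G)$, $p\neq v$, $q\neq u$ and $g(p)=f(q)$. Let $R$ be the set of vertices reachable from $u$, including $u$. If $v\notin R$, then using $g$ on $R$ and $f$ elsewhere gives an $L$-coloring of $G$, which is impossible. So there is a shortest directed path $u=v_0,v_1,\dots,v_{\ell+1}=v$. For $1\le i\le\ell$ we have $f(v_i)=g(v_{i-1})\ne g(v_i)$. No arc shortcuts the directed path, so $v_1$-$\cdots$-$v_\ell$ is a propagation path for $(f,g)$.

It remains to show that this path includes $W$. Suppose that it misses $w\in W$. By~\eqref{eq:between}, $c_w(v_0)=g(v_0)$. If $1\le i\le\ell$ and $c_w(v_{i-1})=g(v_{i-1})$, then $c_w(v_i)\ne f(v_i)$. Since $v_i$ receives only two colors, it follows that $c_w(v_i)=g(v_i)$. By induction and~\eqref{eq:between}, we get $c_w(v_\ell)=g(v_\ell)=f(v)=c_w(v)$, although $v_\ell$ and $v$ are adjacent. This is a contradiction.
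\end{proof}

\begin{claim}\label{clm:ladder}
If $n$ is large enough in terms of $t$ and $m$, then every propagation path $v_1$-$\cdots$-$v_n$ in $G$ has a ladder of length $m$.
\end{claim}

\begin{proof}
Fix an integer $M\ge t$ that is large in terms of $m$, and consider the indices below $n$ that are divisible by $4$. For two such indices $i<j$, let $Q_{i,j}$ be the vertex set of a shortest path from $v_i$ to $v_j$ in $G|\{v_i,\dots,v_j\}$. This path is induced, so we can list its vertices as $q_{i,j}^1,\dots,q_{i,j}^t$, with repetitions. Label each quadruple $i<j<k<l$ with some pair $(a,b)$ such that $q_{i,j}^a$ is adjacent to $q_{k,l}^b$, or with $0$ if there is no such pair. Theorem~\ref{thm:ramsey} gives indices $i_1<\dots<i_{2M}$ all of whose quadruples have the same label.

Suppose that this label is $0$, and write $Q_s=Q_{i_s,i_{s+1}}$. Then $Q_s$ and $Q_{s'}$ are disjoint and anticomplete whenever $s'\ge s+2$. The union of all the $Q_s$ induces a connected graph, and a shortest path from $v_{i_1}$ to $v_{i_{2M}}$ in this graph must meet every $Q_s$. In particular it meets the $M$ disjoint sets $Q_1,Q_3,\dots,Q_{2M-1}$, so $G$ contains $P_t$, a contradiction.

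Hence the label is a pair $(a,b)$. For $1\le s\le M$, with $i=i_{2s-1}$ and $j=i_{2s}$, let $I_s=v_{i-1}$-$\cdots$-$v_{j+1}$, $x_s=q_{i,j}^a$ and $y_s=q_{i,j}^b$. Then $x_sy_{s'}$ is an edge for all $s<s'$. Since $M$ is large, the pigeonhole principle and Theorem~\ref{thm:ramsey} for pairs let us keep $m$ values of $s$ for which (a) and (b) hold as well.
\end{proof}

\section{$P_6$-free minimal list-obstructions}\label{sec:P6}

We treat short lists first, and then use that case to handle arbitrary lists.

\begin{lemma}\label{lem:size2}
There is an integer $C$ such that, in every $P_6$-free list-obstruction $(G,L)$ whose lists have size at most two, some set of at most $C$ vertices induces a graph with no $L$-coloring.
\end{lemma}

\begin{lemma}\label{lem:P6}
The $P_6$-free minimal list-obstructions have a bounded number of vertices.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:size2}}

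Let $C=\rho(6,6)$. We may assume that $(G,L)$ is minimal. If $|V(G)|>C$, then Lemma~\ref{lem:ladder} gives a ladder of length $6$. We show that $G$ then contains $P_6$.

Suppose first that $\alpha\to\beta$ and $\beta\to\gamma$ for some symbols $\alpha,\beta,\gamma$. Up to a permutation of the colors, their types are $12$, $31$ and $23$. The vertices $\beta_1,\alpha_2,\gamma_3,\beta_4,\gamma_5,\beta_6$ then have the types $31,12,23,31,23,31$. Table~\eqref{eq:chords} allows exactly five chords among them, and all five are present. Thus
\[
\text{$\gamma_3$-$\beta_1$-$\gamma_5$-$\beta_4$-$\alpha_2$-$\beta_6$}
\]
is a $P_6$.

Since $x\to y$, we may now assume that neither $y^-\to x$ nor $y\to x^+$ holds. Consider the path
\[
\text{$y_2^-$-$y_2$-$x_1$-$y_4$-$x_3$-$x_3^+$}.
\]
By~\eqref{eq:chords} and~\eqref{eq:types}, the only other possible edges among its vertices are $y_2^-x_3$, $y_2x_3^+$ and $y_2^-x_3^+$. The first two have just been excluded, so this path is a $P_6$ unless $y^-\to x^+$. In that case $y^-$ has type $13$ and $x^+$ has type $21$, and~\eqref{eq:chords} shows that
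\[
\text{$x_1^+$-$x_1$-$y_2$-$y_2^-$-$x_3^+$-$x_3$}
\]
is a $P_6$. \qed

\subsection{Vertices that receive every color}

For the rest of Section~\ref{sec:P6}, let $C$ be the constant of Lemma~\ref{lem:size2}.

\begin{lemma}\label{lem:split}
If $\mathcal F$ is a family for a $P_6$-free list-obstruction $(G,L)$, then some vertex receives each of the three colors at least $|\mathcal F|/C-1$ times from $\mathcal F$.
\end{lemma}

\begin{proof}
For each vertex $v$, let $a(v)\in\{1,2,3\}$ be a color that $v$ receives least often. By Lemma~\ref{lem:size2}, some set $X$ of at most $C$ vertices cannot be colored from the lists $L(v)\setminus\{a(v)\}$. So for each $c\in\mathcal F$ there is a vertex $v\in X$ that is the hole of $c$ or satisfies $c(v)=a(v)$. One vertex $v$ serves at least $|\mathcal F|/C$ members in this way, and it is the hole of at most one of them.
\end{proof}

With respect to a given family, call a vertex \emph{constant} if it receives only one color, and \emph{rainbow} if it receives each of the three colors at least twice. If $v$ receives only the color $a$, then only a member with hole $v$ can give $a$ to a neighbor of $v$. Hence
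\begin{equation}\label{eq:rainbow}
\text{a rainbow vertex is not constant and has no constant neighbor.}
\end{equation}
If a family with at least two members fixes $S$, then the vertices of $S$ are constant, and so is every vertex with neighbors of two different colors in $S$.

\subsection{Proof of Lemma~\ref{lem:P6}}

Suppose that $(G,L)$ is a $P_6$-free minimal list-obstruction on $n$ vertices, where $n$ is large. We construct families $\mathcal F_0\supseteq\dots\supseteq\mathcal F_4$ with
\[
|\mathcal F_0|\ge n/6-1\qquad\text{and}\qquad|\mathcal F_i|\ge|\mathcal F_{i-1}|/C-2 .
\]
We take $n\ge 6+3^6\rho(6,6)$, and so large that these bounds guarantee at least $C(2C+5)$ members in each family. In particular, the vertex that Lemma~\ref{lem:split} provides is always rainbow.

\begin{claim}\label{clm:root}
After renaming the colors, there are a family $\mathcal F_0$ of the stated size and a vertex $r$ such that every member colors $r$ with $1$, and every rainbow vertex has a neighbor in $N(r)$.
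\end{claim}

\begin{proof}
We saw in the proof of Lemma~\ref{lem:size2} that a ladder of length $6$ yields a $P_6$. So by Lemma~\ref{lem:dominated}, $G$ has no dominating set of six vertices. By Theorem~\ref{thm:dom} it has a dominating set $A\cup B$, where $A$ and $B$ are non-empty and complete to each other.

Take a family with $n$ members. Each member uses disjoint sets of colors on $A$ and $B$, and so uses at most one color on one of them. By symmetry we may assume that at least $n/6$ members use no color other than $1$ on $A$. Choose $r\in A$, and let $\mathcal F_0$ consist of those of these members whose hole is not $r$. All vertices of $A$ are constant for $\mathcal F_0$. By~\eqref{eq:rainbow}, a rainbow vertex lies outside $A\cup N(A)$, and therefore has a neighbor in $B\subseteq N(r)$.
\end{proof}

\begin{claim}\label{clm:tree}
There is a family $\mathcal F_4\subseteq\mathcal F_0$ of the stated size that fixes a set $S=\{r,p_1,z_1,\dots,p_4,z_4\}$ of nine vertices, such that the edges of $G|S$ are exactly $rp_i$ and $p_iz_i$ for $1\le i\le4$, and
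\[
\text{$r$ has color $1$,\qquad $p_1,p_2,z_3,z_4$ have color $2$,\qquad $z_1,z_2,p_3,p_4$ have color $3$.}
\]
\end{claim}

\begin{proof}
We add the pairs $p_i,z_i$ one at a time. Suppose that $\mathcal F_{i-1}$ fixes the part $S_{i-1}$ built so far, where $S_0=\{r\}$. Let $z_i$ be the vertex that Lemma~\ref{lem:split} gives for $\mathcal F_{i-1}$. It is also rainbow for $\mathcal F_0$, so it has a neighbor $p_i\in N(r)$. By~\eqref{eq:rainbow}, applied to $\mathcal F_{i-1}$, the vertex $z_i$ lies outside $S_{i-1}\cup N(S_{i-1})$, and $p_i$ is not constant. As $p_i$ is adjacent to $r$, it has no neighbor of color $2$ or $3$ in $S_{i-1}$. So $r$ is its only neighbor there.

Let $\mathcal F_i$ consist of the members of $\mathcal F_{i-1}$ that give $z_i$ its prescribed color and whose hole is not $p_i$. There are at least $|\mathcal F_{i-1}|/C-2$ of them. They all give $p_i$ its prescribed color too, since $p_i$ is adjacent to $r$ and $z_i$.
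\end{proof}

Let $Z=V(G)\setminus(S\cup N(S))$, and let $K$ be the set of vertices of $N(S)$ with neighbors of two different colors in $S$. Every vertex of $S\cup K$ is constant for $\mathcal F_4$.

\begin{claim}\label{clm:complete}
If $T$ is a component of $Z$, then $N(T)\setminus K$ is complete to $T\cup\{r\}$.
\end{claim}

\begin{proof}
Let $w\in N(T)\setminus K$, and let $z\in T$ be adjacent to $w$. Then $w\in N(S)$, and all neighbors of $w$ in $S$ have the same color. Suppose that this color is $3$. If $w$ is adjacent to $z_1$, then $z$-$w$-$z_1$-$p_1$-$r$-$p_2$ is a $P_6$. So $w$ is not adjacent to $z_1$, and likewise not to $z_2$. Hence $w$ is adjacent to $p_j$ for some $j\in\{3,4\}$, and $z$-$w$-$p_j$-$r$-$p_1$-$z_1$ is a $P_6$, a contradiction. Color $2$ is excluded symmetrically, so $r$ is the only neighbor of $w$ in $S$.

If $w$ is not complete to $T$, then, as $T$ is connected, there are adjacent $v,v'\in T$ such that $w$ is adjacent to $v$ and not to $v'$. But then $v'$-$v$-$w$-$r$-$p_1$-$z_1$ is a $P_6$.
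\end{proof}

Call a component $T$ of $Z$ \emph{special} if $|T|\ge2$ and $N(T)\not\subseteq K$.

\begin{claim}\label{clm:recolor}
By changing the members of $\mathcal F_4$ on special components only, we can obtain a family $\mathcal F'$ from which each vertex of a special component receives some color at most $2C+3$ times.
\end{claim}

\begin{proof}
We treat the special components one after another. Let $T$ be one of them. Choose $p\in N(T)\setminus K$ and adjacent vertices $q,q'\in T$. For $a\in\{2,3\}$ define lists $L_a$ on $T\cup K$ as follows. If $v\in T$, then $L_a(v)=L(v)\setminus\{a\}$. If $v\in K$, then $L_a(v)$ consists of the one color that $v$ receives from $\mathcal F_4$.

If $G|(T\cup K)$ has an $L_a$-coloring, fix one, call it $\psi_a$, and put $X_a=\emptyset$. Otherwise, use Lemma~\ref{lem:size2} to choose a set $X_a\subseteq T\cup K$ of at most $C$ vertices such that $G|X_a$ has no $L_a$-coloring. Let $W=\{p,q,q'\}\cup X_2\cup X_3$.

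Consider a member $c_u$ with $u\notin W$, and let $a=c_u(p)$. By Claim~\ref{clm:complete}, $a\in\{2,3\}$, and $c_u$ restricts to an $L_a$-coloring of $(T\cup K)\setminus\{u\}$. This set includes $X_a$, so the second alternative above does not occur, and $\psi_a$ exists. Moreover, $c_u$ gives $q$ and $q'$ the two colors other than $a$. By Claim~\ref{clm:complete} it therefore gives the color $a$ to every vertex of $N(T)\setminus(K\cup\{u\})$. Since $\psi_a$ avoids $a$ on $T$ and agrees with $c_u$ on $K\setminus\{u\}$, replacing $c_u$ by $\psi_a$ on $T\setminus\{u\}$ gives another $L$-coloring of $G\setminus u$.

Make this change in every member whose hole is outside $W$. Then all but at most $|W|\le 2C+3$ members follow one of at most two fixed colorings on $T$, and nothing outside $T$ has changed.
\end{proof}

The vertices of $S\cup K$ are still constant for $\mathcal F'$. By Lemma~\ref{lem:split}, some vertex $z$ receives each color at least $2C+4$ times from $\mathcal F'$. By~\eqref{eq:rainbow}, $z$ lies in $Z$ and has no neighbor in $K$. By Claim~\ref{clm:recolor}, the component $T$ of $Z$ containing $z$ is not special. Thus $z$ was never recolored, so it is rainbow for $\mathcal F_0$ and has a neighbor in $N(r)$. This neighbor lies in $N(T)\setminus K$. As $T$ is not special, it follows that $T=\{z\}$.

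Now Claim~\ref{clm:complete} gives $N(z)\subseteq N(r)$, and $L(z)=\{1,2,3\}$ because $z$ is rainbow. Hence an $L$-coloring of $G\setminus z$ extends to $G$ by giving $z$ the color of $r$. This contradiction proves Lemma~\ref{lem:P6}. \qed

\section{$2P_3$-free 4-vertex-critical graphs}\label{sec:2P3}

Here all lists are $\{1,2,3\}$. This matters only because it forces every vertex of a minimal obstruction to have degree at least three.

\begin{lemma}\label{lem:13}
Every $2P_3$-free 4-vertex-critical graph has a dominating set of at most $13$ vertices.
\end{lemma}

\begin{lemma}\label{lem:2P3}
The $2P_3$-free 4-vertex-critical graphs have a bounded number of vertices.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:13}}

Let $G$ be such a graph. Fix a vertex $v$ and a coloring of $G\setminus v$. For distinct colors $a$ and $b$, let $V_{ab}$ be the set of vertices of color $a$ with at least two neighbors of color $b$. Since all degrees are at least three, the six sets $V_{ab}$ cover all vertices outside $\{v\}\cup N(v)$. So it suffices to find, for each non-empty $V_{ab}$, two vertices whose neighborhoods cover it.

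Choose $z\in V_{ab}$ with as few neighbors of color $b$ as possible, and let $p$ and $q$ be two of these neighbors. Suppose that $z'\in V_{ab}$ is adjacent to neither $p$ nor $q$. By the choice of $z$, the vertex $z'$ has two neighbors $p',q'$ of color $b$ that are not adjacent to $z$. Then $p$-$z$-$q$ and $p'$-$z'$-$q'$ form an induced $2P_3$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:2P3}}

Let $G$ be a $2P_3$-free 4-vertex-critical graph, and let $D$ be a dominating set with $|D|\le13$. Note that $G$ is $P_7$-free. If $G$ is large enough, then Lemma~\ref{lem:dominated} gives a ladder of length $17$ in a propagation path whose colorings $f$ and $g$ agree on $D$. In particular, this path avoids $D$. Name the colors as in~\eqref{eq:types}.

Suppose that $x^+$ has type $21$, and let $w$ be the successor of $x_2^+$. Then $x_1^-$ has type $21$ or $31$, and $w$ has type $12$ or $13$. Consider the six vertices $x_1^-,x_1,x_1^+,x_2,x_2^+,w$. By~\eqref{eq:chords}, a chord whose earlier end is one of the first five has a later end of type $23$, $31$ or $32$. None of the last five has such a type. So $x_1^-$-$x_1$-$x_1^+$ and $x_2$-$x_2^+$-$w$ form an induced $2P_3$, a contradiction.

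Hence $x^+$ has type $23$. Among the $14$ vertices $x_2^+,\dots,x_{15}^+$ there are two, say $x_i^+$ and $x_j^+$, with a common neighbor $d\in D$. Then $f(d)=g(d)=1$, so $d$ has no neighbor of type $12$ or $31$. Together with~\eqref{eq:chords}, this shows that $x_i^+$-$d$-$x_j^+$ and $y_{16}$-$x_1$-$y_{17}$ form an induced $2P_3$, again a contradiction. \qed

\section{$(P_4+kP_1)$-free minimal list-obstructions}\label{sec:P4}

\begin{lemma}\label{lem:P4}
For each $k\in\mathbb N$, the $(P_4+kP_1)$-free minimal list-obstructions have a bounded number of vertices.
\end{lemma}

\begin{proof}
Let $(G,L)$ be such an obstruction. By Lemma~\ref{lem:P6} we may assume that some set $X$ induces a $P_4$. A maximal stable subset of $V(G)\setminus(X\cup N(X))$ has fewer than $k$ vertices, and together with $X$ it dominates $G$. Also, $G$ is $P_{2k+4}$-free. So if $G$ is large enough in terms of $k$, then Lemma~\ref{lem:dominated} gives a ladder of length $k+4$. By~\eqref{eq:chords} and~\eqref{eq:types}, the path $y_2$-$x_1$-$y_4$-$x_3$ and the vertices $x_5,\dots,x_{k+4}$ form an induced $P_4+kP_1$, a contradiction.
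\end{proof}

\section{Necessity}\label{sec:nec}

We turn to the infinite families. The \emph{claw} is the graph $K_{1,3}$.

\begin{lemma}\label{lem:nec-col}
If $H$ is a cycle, the claw or $2P_2+P_1$, then there exist arbitrarily large $H$-free 4-vertex-critical graphs.
\end{lemma}

\begin{lemma}\label{lem:nec-list}
There exist arbitrarily large $2P_3$-free minimal list-obstructions.
\end{lemma}

The graphs $G_r$ below are due to Pokrovskiy (see~\cite{CGSZ6,CGSZ}), and the graphs $H_r$ are from~\cite{CGSZ}. For the claw we use a standard example, the square of a cycle. Both proofs rely on the fact that a bipartite graph is $2P_2$-free if the neighborhoods of the vertices on one side are nested.

\subsection{Proof of Lemma~\ref{lem:nec-col}}

Erd\H{o}s~\cite{Erdos} showed that for every $\ell$ there is a graph with no 3-coloring and no cycle of length at most $\ell$. A 4-vertex-critical induced subgraph of it has a cycle, and hence more than $\ell$ vertices. This settles the case in which $H$ is a cycle.

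For $r\ge2$ we define two graphs on $\{0,1,\dots,3r\}$, taking differences modulo $3r+1$. In $F_r$, two vertices are adjacent if their difference is $\pm1$ or $\pm2$. In $G_r$, they are adjacent if their difference is $\pm1$ or lies in $\{2,5,\dots,3r-1\}$, a set that is closed under negation. Thus $F_r$ is a spanning subgraph of $G_r$.

Any three cyclically consecutive vertices form a triangle of $F_r$, so a coloring of $F_r$ would give $i$ and $i+3$ the same color for all $i$. This is impossible because $3$ is coprime to $3r+1$. On the other hand, vertices $1\le i<j\le 3r$ are adjacent in $G_r$ exactly when $j-i=1$ or $j-i\equiv2\pmod 3$, so the residues modulo $3$ color $G_r\setminus 0$. By rotational symmetry, both $F_r$ and $G_r$ are 4-vertex-critical.

The graph $F_r$ is claw-free, since every neighborhood is the union of two cliques. In $G_r$, each non-neighbor of $0$ is congruent to $0$ or $1$ modulo $3$. Among these non-neighbors both residue classes are stable, and $i\equiv0$ is adjacent to $j\equiv1$ exactly when $j\le i+1$. So they induce a $2P_2$-free graph. By rotational symmetry, $G_r$ is $(2P_2+P_1)$-free. \qed

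\subsection{Proof of Lemma~\ref{lem:nec-list}}

In this proof, colors and congruences are taken modulo $3$. For $r\ge2$, let $H_r$ have the vertex set $\{1,\dots,3r-1\}$, where $i<j$ are adjacent if $j=i+1$, or if $i\equiv2$ and $j\equiv1$. Let $L(1)=L(3r-1)=\{1\}$, and let $L(i)=\{i-1,i\}$ for all other $i$.

By induction, an $L$-coloring would give each $i\le3r-2$ the color $i$. The adjacent vertices $3r-2$ and $3r-1$ would then both have color $1$, so no $L$-coloring exists. Now delete a vertex $h$, and give $i$ the color $i$ if $i<h$ and the color $i-1$ if $i>h$. This respects the lists, and consecutive vertices get different colors. The ends of any other edge get the colors $(2,1)$, $(2,3)$ or $(1,3)$. Hence $(H_r,L)$ is a minimal list-obstruction.

Let $X$ be the set of vertices divisible by $3$. Each $i\in X$ has only the neighbors $i-1$ and $i+1$, which are adjacent, and no vertex has two neighbors in $X$. So every induced $P_3$ has an edge with both ends outside $X$. The vertices outside $X$ induce a bipartite graph in which $i\equiv2$ is adjacent to $j\equiv1$ exactly when $j\ge i-1$. This graph is $2P_2$-free, and therefore $H_r$ is $2P_3$-free. \qed

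\section{Proof of Theorem~\ref{thm:col} and Theorem~\ref{thm:list}}\label{sec:together}

It remains to check, as in~\cite{CGSZ}, that every graph $H$ has been covered.

\begin{lemma}\label{lem:cases}
If $H$ contains no cycle, no claw and no $2P_2+P_1$, then $H=2P_3$, or $H$ is contained in $P_6$ or in $P_4+kP_1$ for some $k$.
\end{lemma}

\begin{proof}
The graph $H$ is a disjoint union of paths. Suppose that two of these paths have an edge. As $H$ is $(2P_2+P_1)$-free, there is no third path, and each of the two has at most three vertices. So $H$ is $2P_3$, $P_3+P_2$ or $2P_2$, and the last two are contained in $P_6$. Otherwise $H=P_\ell+kP_1$ for some $\ell$ and $k$. If $\ell\le4$ we are done. If $\ell\ge5$, then $k=0$ and $\ell\le6$, because both $P_5+P_1$ and $P_7$ contain $2P_2+P_1$.
\end{proof}

Recall that a 4-vertex-critical graph with full lists is a minimal list-obstruction. Also, if $H$ contains $H'$, then every $H'$-free graph is $H$-free.

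\begin{proof}[Proof of Theorem~\ref{thm:col}]
If $H$ is contained in $P_6$, $2P_3$ or $P_4+kP_1$, then finiteness follows from Lemma~\ref{lem:P6}, \ref{lem:2P3} or~\ref{lem:P4}, respectively. By Lemma~\ref{lem:cases}, any other $H$ contains a cycle, a claw or $2P_2+P_1$, and Lemma~\ref{lem:nec-col} gives infinitely many $H$-free 4-vertex-critical graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
If $H$ is contained in $P_6$ or $P_4+kP_1$, then finiteness follows from Lemma~\ref{lem:P6} or~\ref{lem:P4}. By Lemma~\ref{lem:cases}, any other $H$ contains a cycle, a claw or $2P_2+P_1$, or equals $2P_3$. Lemma~\ref{lem:nec-col} or~\ref{lem:nec-list} then gives infinitely many $H$-free minimal list-obstructions.
\end{proof}

\end{document}
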